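# A short proof that different minimal diffeomorphisms can have the same C\*-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips showed that the crossed product of a minimal diffeomorphism does not determine whether it has topologically quasidiscrete spectrum, its action on cohomology, the homotopy type of the manifold, or its dimension. We give a short proof. The main step is an elementary construction of the matrix algebras that witness tracial rank zero, from a Vandermonde matrix and a Rieffel projection. It replaces the structure theory of crossed products on which earlier proofs rest.

## 1. Introduction

Write $\mathbb T=\mathbb R/\mathbb Z$ and $\mathrm e(t)=e^{2\pi it}$, and fix an irrational number $\theta$. For a homeomorphism $h$ of $X$, put $C^*(h)=C(X)\rtimes_h\mathbb Z$.

**Theorem A.** *Each family below consists of uniquely ergodic minimal $C^\infty$ diffeomorphisms. Within a family the crossed products are isomorphic, but no two maps are topologically orbit equivalent.*

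**(a)** *The two maps of $\mathbb T^2$*
$$h_0(t,x)=(t+\theta,\ x+t),\qquad h_r(t,x)=(t+\theta,\ x+t+r(t)).$$
*Here $r$ is any smooth function equal a.e. to $g(\cdot+\theta)-g$, where $g\in L^2(\mathbb T,\mathbb R)$ is not a.e. equal to a continuous function. Such an $r$ exists whenever $\theta$ is Liouville. The map $h_0$ has topologically quasidiscrete spectrum, and $h_r$ does not.*

**(b)** *The maps of $\mathbb T^3$*
$$h_{m,n}(t,x,y)=(t+\theta,\ x+mt,\ y+nx),\qquad m,n\ge1,$$
*with $\mathbb Z/m\oplus\mathbb Z/n$ in a fixed isomorphism class. Their actions on $H^1(\mathbb T^3;\mathbb Z)$ are pairwise nonconjugate, even up to inversion.*

**(c)** *The map $h_{1,1}$ of $\mathbb T^3$, together with suitable maps $\beta_n$ of $\mathbb T\times S^n$, one for each $n\ge2$. No two of these are flip flow equivalent.*

*In each case the common algebra is simple, separable, unital and nuclear, has tracial rank zero, and satisfies the UCT. The maps in the family give pairwise nonconjugate Cartan subalgebras of it.*

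Fixing $mn$ to be a product of many distinct primes gives arbitrarily large families in (b).

### Previous work

The theorem is due to Phillips [P1], and the maps in (a) and (b) come from Rouhani [Ro] and Ji [J]. In place of (c), Phillips has two separate examples, each for some unspecified $\theta$. One compares $\mathbb T^3$ with $\mathbb T\times S^2$, and the other compares the manifolds $\mathbb T\times S^n$ for odd $n\geq3$.

His proof shows that the crossed products have tracial rank zero, computes their ordered K-theory, and applies H. Lin's abstract classification theorem. The shortest route I know to the first step is the theorem of H. Lin and Phillips [LP]. It uses orbit-breaking subalgebras, their recursive subhomogeneous decompositions, and earlier papers on stable rank, comparison, K-theory and existence of projections for limits of such algebras. Later results [TW, EN] are more general, but they use $\mathcal Z$-stability and stronger classification theorems. Phillips's sphere examples also need the existence theorems of Fathi and Herman [FH], theorems of Parry, and a category argument for rotation numbers.

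### What is new

Call $h$ a *$\theta$-system* if it is a uniquely ergodic minimal homeomorphism of $X=\mathbb T\times F$, with $F$ a closed connected manifold, that acts on the first coordinate by $t\mapsto t+\theta$.

**Theorem B.** *The crossed product of a $\theta$-system has tracial rank zero.*

The statement is a special case of [LP]. Our main contribution is its direct proof in Section 2, which needs only Rokhlin's lemma and the elementary rules of Cuntz comparison.

The remaining steps are also shorter. One criterion (Section 3) replaces the separate computations of ordered K-theory. One averaging argument (Section 4) produces all the sphere examples. It gives (c) for every irrational $\theta$ and every $n\ge2$. The maps $\beta_n$ are moreover tempered, which was left open for the sphere examples in [P1].

### What is quoted

Besides textbook facts, we use three general theorems, all of which [P1] also uses.

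**(L)** (Lin [L2, Theorem 5.2].) Unital simple separable nuclear C\*-algebras of tracial rank zero that satisfy the UCT are isomorphic if their invariants $(K_0,K_0^+,[1],K_1)$ are. If such an algebra has a unique tracial state $\tau$, then $K_0^+=\{0\}\cup\{\tau_*>0\}$ [L1, §3.7].

**(PV)** (Pimsner–Voiculescu [PV].) There are exact sequences
$$0\to\operatorname{coker}\big(h^*-1\text{ on }K^i(X)\big)\to K_i(C^*(h))\to\ker\big(h^*-1\text{ on }K^{i+1}(X)\big)\to0.$$

**(E)** (Exel [Ex, Theorems V.12 and VI.11].) Let $X$ be a connected compact metric space, and let $\tau$ be the trace on $C^*(h)$ given by an invariant probability measure $\mu$. Every value of $\tau_*$ on $K_0$ has the form $\int a\,d\mu$, where $a\in C(X,\mathbb R)$ and $z\circ h=\mathrm e(a)z$ for some unitary $z\in C(X)$.

Theorem (L) is deep, and like every proof of Theorem A that I know, this one relies on it. It says nothing about dynamics. We assume no classification or regularity theorem for crossed products, no existence theorem for minimal diffeomorphisms, and no lemma of [P1].

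## 2. Tracial rank zero

Let $h$ be a $\theta$-system with invariant measure $\mu$, and let $A=C^*(h)$. It is standard that $A$ is simple, separable and nuclear, satisfies the UCT, and has a unique tracial state $\tau$. It is generated by $C(X)\supset C(\mathbb T)$ and a unitary $u$ with $u^*fu=f\circ h$.

Tracial rank zero means the following. For each finite $\mathcal F\subset A$, each $\varepsilon>0$ and each nonzero $c\in A_+$, there is a finite-dimensional subalgebra $D$, with unit $p$, such that

1. $\|[a,p]\|\le2\varepsilon$ and $\operatorname{dist}(pap,D)\le\varepsilon$ for $a\in\mathcal F$;
2. $1-p$ is equivalent to a projection in $\overline{cAc}$.

Condition 2 says that $1-p\precsim c$ in the sense of Cuntz. It suffices to treat generators, so we fix $\varepsilon$ and let $\mathcal F$ consist of $u$, $u^*$ and finitely many real functions in $C(X)$.

We use Rokhlin's lemma in this form.

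**(R)** Given $n$, $\delta>0$ and an open cover of $X$, there are finitely many compact sets $K_i$ and open sets $U_i\supset K_i$ such that each $U_i$ lies in a member of the cover, the sets $h^jU_i$ ($0\le j<n$, all $i$) are pairwise disjoint, and $n\sum_i\mu(K_i)>1-\delta$.

To obtain it, cut the base of a measurable Rokhlin tower into finitely many small pieces, shrink these to compact sets, and thicken them slightly. The same statement holds for the rotation of $\mathbb T$.

### One matrix model for all orbits

For $x\in X$, let $\pi_x$ be the representation of $A$ on $\ell^2(\mathbb Z)$, with basis $(\xi_j)$, given by
$$\pi_x(f)\xi_j=f(h^jx)\xi_j,\qquad \pi_x(u)=S,\quad S\xi_j=\xi_{j+1}.$$
Then $\pi_x(a)S^s=S^s\pi_{h^sx}(a)$.

A *model of length $n$ and rank $d$* over a set $Z\subset X$ consists of

- a continuous family of isometries $V(x):\mathbb C^d\to\ell^2[1,n-2]\subset\ell^2(\mathbb Z)$, for $x\in Z$, and
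- matrices $\sigma(a)\in M_d(\mathbb C)$ for $a\in\mathcal F$, **independent of $x$**, with $\sigma(a^*)=\sigma(a)^*$,

such that
$$\|\pi_x(a)V(x)-V(x)\sigma(a)\|<\varepsilon\qquad(a\in\mathcal F,\ x\in Z).\tag{1}$$

**Lemma 1.** *There are models over all of $X$ whose ratio of rank to length is arbitrarily close to $1$.*

*Proof.* Fix $0<\delta<1$.

*Step 1: local models.* We close an orbit segment into a cycle, by Berg's technique [B] as used by Pimsner [Pi]. Choose an integer $\ell>\pi/(2\varepsilon)$. Choose a nonempty open set $O$ on which $f\circ h^j$ oscillates by less than $\varepsilon$, for every function $f\in\mathcal F$ and $0\le j<\ell$. By minimality, there is $L$ such that any $L$ consecutive points of an orbit include a point of $O$. Fix $n$ with
$$n-\ell-2L>\max\{\ell,(1-\delta)n\}.$$

Given $x$, choose times $s\in[1,L]$ and $s+d\in[n-\ell-L,\,n-\ell-1]$ at which its orbit visits $O$. Then $d>\max\{\ell,(1-\delta)n\}$. Let $v_0,\dots,v_{d-1}$ be the standard basis of $\mathbb C^d$, put $\alpha_j=\frac\pi2\min(j/\ell,1)$, and define an isometry $R:\mathbb C^d\to\ell^2[1,n-2]$ by
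$$Rv_j=\sin\alpha_j\;\xi_{s+j}+\cos\alpha_j\;\xi_{s+d+j}.$$
Let $\sigma(u)$ be the cyclic shift, and let $\sigma(f)v_j=f(h^{s+j}x)v_j$.

For $a=u$ or $a=f$, the columns of $\pi_x(a)R-R\sigma(a)$ are supported in distinct residue classes modulo $d$. So it suffices to bound each column. For $u$, the last column is zero and the others have norm at most $\pi/(2\ell)$. For $f$, column $j$ is
$$\cos\alpha_j\,\big(f(h^{s+d+j}x)-f(h^{s+j}x)\big)\xi_{s+d+j},$$
which has norm less than $\varepsilon$ for $j<\ell$ and vanishes otherwise. The estimate for $u^*$ follows by unitarity. Thus (1) holds at $x$. By continuity it holds near $x$, with the same $R$ and $\sigma$.

*Step 2: gluing.* Apply (R) to the resulting open cover. Each $U_i$ then carries a constant model $(R_i,\sigma_i)$ of length $n$ and rank $d_i>(1-\delta)n$. Choose continuous functions $g_i$ with $1_{K_i}\le g_i\le1_{U_i}$. For $N>n$, put
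$$k_i=\min_{x\in X}\#\{0\le s\le N-n:\ g_i(h^sx)>0\}.$$
By unique ergodicity, the Birkhoff averages of $g_i$ converge uniformly to $\int g_i\,d\mu\ge\mu(K_i)$. We may therefore fix $N$ with $n\sum k_i>(1-\delta)N$. Discard the indices with $k_i=0$.

Consider the weighted Vandermonde matrix
$$B_i(x)=\big(g_i(h^sx)\,s^l\big)_{0\le s\le N-n,\ 0\le l<k_i}.$$
It is injective for **every** $x$, because a nonzero polynomial of degree less than $k_i$ cannot have $k_i$ roots. Hence $W_i=B_i(B_i^*B_i)^{-1/2}$ is a continuous family of isometries. Row $s$ of $W_i(x)$ vanishes unless $h^sx\in U_i$.

On $\bigoplus_i\mathbb C^{k_i}\otimes\mathbb C^{d_i}$, define $\sigma(a)=\bigoplus_i1\otimes\sigma_i(a)$ and
$$V(x)(\zeta\otimes v)=\sum_{s=0}^{N-n}(W_i(x)\zeta)_s\,S^sR_iv\qquad(\zeta\in\mathbb C^{k_i},\ v\in\mathbb C^{d_i}).$$
This is continuous in $x$ and has range in $\ell^2[1,N-2]$.

Fix $x$, and consider the pairs $(i,s)$ with $0\le s\le N-n$ and $h^sx\in U_i$. By (R), their intervals $[s,s+n-1]$ are pairwise disjoint. Both $S^sR_i$ and its error term
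$$\pi_x(a)S^sR_i-S^sR_i\sigma_i(a)=S^s\big(\pi_{h^sx}(a)R_i-R_i\sigma_i(a)\big)$$
have range in $\ell^2[s,s+n-1]$. So $\bigoplus_{(i,s)}S^sR_i$ is an isometry, and its error has norm less than $\varepsilon$. The map $V(x)$ is its composition with the isometry $\bigoplus_iW_i(x)\otimes1$, which intertwines the copies of $\sigma_i(a)$ exactly. Hence $(V,\sigma)$ is a model over $X$ of length $N$ and rank $\sum k_id_i>(1-\delta)^2N$. ∎

### Small elements

We write $|\cdot|$ for Lebesgue measure on $\mathbb T$. We use the elementary rules of Cuntz comparison:

- $z^*z\sim zz^*$, and $0\le a\le b$ implies $a\precsim b$;
- $a+b\precsim a\oplus b$, with equivalence if $ab=0$;
- $\|a-b\|<\lambda$ implies $(a-\lambda)_+\precsim b$.

**Lemma 2.** *For each nonzero $c\in A_+$ there is $\eta>0$ with the following property. If $f_1,\dots,f_r\in C(\mathbb T)_+$ are piecewise linear and $\sum|\{f_i>0\}|<\eta$, then $\sum z_if_iz_i^*\precsim c$ for all $z_i\in A$.*

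*Proof.* A standard argument first gives a nonzero $g\in C(X)_+$ with $g\precsim c$. Let $E:A\to C(X)$ be the canonical faithful expectation, and scale $c$ so that $\|E(c)\|=1$. Choose $c'=\sum_{|j|\le l}c_ju^j$ with $\|c-c'\|<1/4$. Take $b\in C(X,[0,1])$ equal to $1$ at a maximum point of $E(c)$, with support disjoint from its first $l$ translates. Then $bc'b=b^2c_0$, so $\|bcb-b^2E(c)\|<1/2$. Put $g=(b^2E(c)-1/2)_+$.

By minimality, there is $L$ such that $G=\sum_{0\le j<L}g\circ h^j$ is strictly positive. Choose an open arc $I$ such that the arcs $I+j\theta$, $0\le j\le L$, are disjoint, and let $\eta=|I|$. For positive $f\in C_0(I)$, put $z=g^{1/2}\sum_{0\le j<L}u^jf^{1/2}$. The cross terms in $z^*z$ vanish, so
$$f\sim fG=z^*z\sim zz^*\precsim g\precsim c.$$

Finally, by splitting the $f_i$ we may assume that each $\{f_i>0\}$ is an arc. Since $\mathbb Z\theta$ is dense, these arcs can be translated by multiples of $\theta$ to disjoint subarcs of $I$. Such translations are implemented by powers of $u$. Thus $\sum z_if_iz_i^*\precsim\bigoplus f_i\sim f$ for some positive $f\in C_0(I)$. ∎

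### Proof of Theorem B

Cover $X$ by $\kappa$ contractible open sets. Given $c$, take $\eta$ from Lemma 2 and put $\delta=\eta/(\kappa+2)$. By Lemma 1, choose a model $(V,\sigma)$ over $X$ of length $N$ and rank $k>(1-\delta)N$. Regard $V$ as an $N\times k$ matrix over $C(X)$, with rows indexed by $0,\dots,N-1$.

*A Rieffel projection.* By (R) for the rotation, there are a compact set $K$ and an open set $U$, with $K\subset U\subset\mathbb T$, such that the sets $U+j\theta$ ($0\le j<N$) are disjoint and $N|K|>1-\delta$. We construct a projection $q\in A$ and piecewise linear functions $1_K\le\psi\le\varphi\le1_U$ with
$$q\psi=\psi,\qquad\varphi q=q.$$
In particular, $\psi\le q$.

By summing over the finitely many components of $U$ that meet $K$, we may assume that $U$ is an arc. Choose $\psi$ supported in an arc $[t_0,t_1]\subset U$. Choose $\gamma>0$ and $m\in\mathbb Z$ with $J=[t_0-\gamma,t_1+\gamma]\subset U$ and $t_1-t_0+\gamma\equiv m\theta\pmod1$. Let $f$ be the trapezoid function equal to $1$ on $[t_0,t_1]$ and to $0$ outside $J$, and let $g=1_{[t_0-\gamma,t_0]}\sqrt{f-f^2}$. On $[t_0-\gamma,t_0]$ we have $f(t)+f(t+m\theta)=1$, so Rieffel's formula [Ri]
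$$q=f+u^mg+gu^{-m}\tag{2}$$
defines a projection. Any $\varphi$ as above that equals $1$ on $J$ will do.

*The matrix algebra.* For a matrix $Y$ over $C(X)$ with $N$ rows, define a row over $A$ by
$$\widehat Y=(1,u,\dots,u^{N-1})\,Y.$$
Elements of $A$ multiply matrices entrywise. We have $q=\varphi q$, the function $\varphi$ commutes with $C(X)$, and $\varphi u^j\varphi=0$ for $0<|j|<N$. Therefore
$$(\widehat Yq)^*(\widehat Yq)=q\,Y^*Y\,q.\tag{3}$$
Put $w=\widehat Vq$. Then $w^*w=q1_k$, which commutes with scalar matrices. So
$$D=wM_k(\mathbb C)w^*$$
is a matrix algebra with unit $p=ww^*=\widehat Vq\widehat V^*$.

*Condition 1.* For $a\in\mathcal F$, let $Y_a(x)=\pi_x(a)V(x)-V(x)\sigma(a)$. Since $fu^j=u^j(f\circ h^j)$ for $f\in C(X)$, and the first and last rows of $V$ vanish, we have
$$aw-w\sigma(a)=\widehat{Y_a}\,q.$$
By (1) and (3), $\|ap-w\sigma(a)w^*\|\le\varepsilon$. Applying this to $a^*$ and taking adjoints gives the same bound for $pa$. Condition 1 follows.

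*Condition 2.* The projection $1_N-VV^*$ defines a vector bundle of rank $N-k$, which is trivial on each of the $\kappa$ contractible sets. Multiply local orthonormal frames by the square roots of a partition of unity, and place them side by side. This gives a matrix $Y$ over $C(X)$ with $\kappa(N-k)$ columns and $VV^*+YY^*=1_N$. Hence
$$\Phi:=\sum_{0\le j<N}u^j\varphi u^{-j}=\widehat V\varphi\widehat V^*+\widehat Y\varphi\widehat Y^*.$$
Since $\psi\le q$,
$$1-p\ \le\ (1-\Phi)+\widehat V(\varphi-\psi)\widehat V^*+\widehat Y\varphi\widehat Y^*.$$
The right side has the form $\sum z_if_iz_i^*$. The $f_i$ are one copy of $1-\Phi$, $k$ copies of $\varphi-\psi$, and $\kappa(N-k)$ copies of $\varphi$. As $N|U|\le1$,
$$\sum|\{f_i>0\}|\le(1-N|K|)+k\,|U\setminus K|+\kappa(N-k)|U|<(2+\kappa)\delta=\eta.$$
Lemma 2 gives $1-p\precsim c$. ∎

## 3. An isomorphism criterion

Call a $\theta$-system *admissible* if the subgroup of $H^1(X;\mathbb Z)=[X,\mathbb T]$ fixed by $h^*$ is generated by the coordinate $t$.

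**Proposition 3.** *Two admissible $\theta$-systems have isomorphic crossed products if these have isomorphic $K_0$-groups and isomorphic $K_1$-groups, as abstract groups.*

*Proof.* We first show that $\tau_*(K_0)=\mathbb Z+\theta\mathbb Z$. Formula (2), with $m=1$ and a suitable arc, gives a projection whose trace is $\theta$ modulo $1$. Conversely, let $z\circ h=\mathrm e(a)z$ as in (E). By admissibility, $z=\mathrm e(kt+b)$ with $k\in\mathbb Z$ and $b\in C(X,\mathbb R)$. So $a$ differs from $k\theta+b\circ h-b$ by an integer constant, and $\int a\,d\mu\in\mathbb Z+\theta\mathbb Z$.

This range is free, so
$$K_0\cong(\mathbb Z+\theta\mathbb Z)\oplus\ker\tau_*,$$
with $[1]=(1,0)$ and with $\tau_*$ the first coordinate. By (PV), $K_0$ is finitely generated, so its isomorphism class determines that of $\ker\tau_*$. The two $K_0$-groups therefore admit an isomorphism preserving the unit and the trace. Now apply Theorem B and (L). ∎

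If $K^*(X)$ is free, as it is in all our examples, then (PV) splits:
$$K_i(C^*(h))\cong\operatorname{coker}\big(h^*-1\text{ on }K^i(X)\big)\oplus\ker\big(h^*-1\text{ on }K^{i+1}(X)\big).\tag{4}$$

## 4. Uniquely ergodic skew products

The first lemma is Furstenberg's [F].

**Lemma 4.** *Let $T$ be a uniquely ergodic minimal homeomorphism of a compact metric space $Y$, with invariant measure $\nu$. Let $G$ be a compact Lie group and $c:Y\to G$ continuous. If $(y,g)\mapsto(Ty,c(y)g)$ is ergodic for $\nu\times\mathrm{Haar}$, then it is uniquely ergodic and minimal.*

*Proof.* The right $G$-translates of an invariant probability measure $\lambda$ are invariant, and their average is $\nu\times\mathrm{Haar}$. By ergodicity, almost all of them equal $\nu\times\mathrm{Haar}$, and hence so does $\lambda$. The unique invariant measure has full support, so the map is minimal. ∎

The next proof works in the closure of the coboundaries, following Anosov–Katok, Fathi–Herman and Glasner–Weiss [AK, FH, GW]. Results of this kind are known; see Eliasson [El] and Karaliolios [K] for finer ones in $SO(3)$ and $SU(2)$.

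**Lemma 5.** *For every compact connected Lie group $G$, there is a smooth null-homotopic $c:\mathbb T\to G$ such that $H_c(t,g)=(t+\theta,c(t)g)$ is ergodic for Haar measure.*

*Proof.* Let $\mathcal C$ be the closure in $C^\infty(\mathbb T,G)$ of the coboundaries $\partial b(t)=b(t+\theta)b(t)^{-1}$, with $b$ smooth. It is completely metrizable. Coboundaries are null-homotopic (deform $\theta$ to $0$), so all elements of $\mathcal C$ are.

For $a\in G$, the loop $c_{b,a}(t)=b(t+\theta)\,a\,b(t)^{-1}$ lies in $\mathcal C$. Indeed, $a$ lies in a torus, so it is a limit of elements $\chi(\theta)$ with $\chi:\mathbb T\to G$ a smooth homomorphism, and $c_{b,\chi(\theta)}=\partial(b\chi)$.

Fix a real continuous function $f$ on $\mathbb T\times G$ with mean zero. Let $P_c$ be the orthogonal projection onto the $H_c$-invariant functions in $L^2$. By the mean ergodic theorem,
$$\Psi(c):=\|P_cf\|_2^2=\inf_N\Big\|\frac1N\sum_{0\le j<N}f\circ H_c^j\Big\|_2^2,$$
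so $\Psi$ is upper semicontinuous.

*Claim: each $\partial b$ is a limit of elements $c\in\mathcal C$ with $\Psi(c)\le\frac12\Psi(\partial b)$.*

The measure-preserving map $\Gamma(t,g)=(t,b(t)g)$ conjugates the translation $H_a$ to $H_{c_{b,a}}$. So $\Psi(c_{b,a})=\|P_a(f\circ\Gamma)\|_2^2$. In particular $\Psi(\partial b)=\|\phi\|_2^2$, where $\phi(g)=\int f(\Gamma(t,g))\,dt$.

Since $\phi$ has mean zero, $\int_G\langle\phi(a\,\cdot),\phi\rangle\,da=0$. Choose $a_0=\exp\xi$ with $\langle\phi(a_0\,\cdot),\phi\rangle\le0$, and let $T_0$ be the torus $\overline{\exp\mathbb R\xi}$.

A nontrivial character of $\mathbb T\times T_0$ equals $1$ at $(\theta,\exp s\xi)$ for at most countably many $s$. So for all but countably many $s$, this element generates a dense subgroup. For such $s$ and $a=\exp s\xi$, the projection $P_a$ is averaging over left translations by $\mathbb T\times T_0$. Since $a_0\in T_0$,
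$$\Psi(c_{b,a})=\Big\|P_a\,\frac{\phi+\phi(a_0\,\cdot)}2\Big\|_2^2\le\tfrac12\|\phi\|_2^2.$$
Letting $s\to0$ proves the claim.

Let $m$ be the infimum of $\Psi$ on a nonempty open subset of $\mathcal C$. By semicontinuity, $m$ is also the infimum over the coboundaries in that subset. The claim gives $m\le m/2$, so $m=0$. Thus each set $\{\Psi<1/j\}$ is open and dense. Let $f$ range over a countable dense set of functions of mean zero, and apply Baire's theorem. ∎

## 5. Proof of Theorem A

### Reduction to flip conjugacy

Both reductions here are well known; compare [BT]. Let $h$ and $h'$ be $\theta$-systems on $X$ and $X'$.

Suppose a homeomorphism $\Theta:X\to X'$ maps orbits onto orbits. The closed sets $\{x:\Theta hx=h'^j\Theta x\}$, $j\in\mathbb Z$, partition $X$. By Sierpiński's theorem, a continuum has no nontrivial countable partition into closed sets. So $\Theta h\Theta^{-1}=h'^j$ for a single $j$, and equality of orbits forces $j=\pm1$. That is, $h$ and $h'$ are flip conjugate.

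Since the action is free, $C(X)$ is a Cartan subalgebra of $C^*(h)$, and indeed a diagonal [Ku]. By freeness again, any state extending evaluation at $x$ vanishes on $C(X)u^j$ for $j\ne0$. The extension is therefore unique, and its GNS representation is $\pi_x$. Comparing the joint eigenvalues of $C(X)$ shows that $\pi_x\cong\pi_y$ exactly when $x$ and $y$ share an orbit. So an isomorphism carrying $C(X)$ onto $C(X')$ induces a topological orbit equivalence.

It remains to check that each family consists of admissible $\theta$-systems with the same groups (4), no two of which are flip conjugate.

### Family (b)

Composition with $h_{m,n}$ sends the character of frequency $(i,j,l)$ to a unimodular multiple of the character of frequency $(i+mj,j+nl,l)$. The orbit of a frequency is infinite unless $j=l=0$. So an invariant $L^2$ function depends only on $t$, and is therefore constant. Two applications of Lemma 4 show that $h_{m,n}$ is a $\theta$-system.

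Let $e_1,e_2,e_3\in H^1(\mathbb T^3;\mathbb Z)$ be the classes of the coordinates. The ring $K^*(\mathbb T^3)$ is the exterior algebra on the corresponding classes. The map $\Delta=h_{m,n}^*-1$ kills $1$, $e_1$, $e_1e_2$ and $e_1e_2e_3$, and
$$\Delta e_2=me_1,\quad\Delta e_3=ne_2,\quad\Delta(e_1e_3)=n\,e_1e_2,\quad\Delta(e_2e_3)=m\,e_1e_3+mn\,e_1e_2.$$
So $h_{m,n}$ is admissible. In each parity, $\Delta$ has kernel $\mathbb Z^2$ and cokernel $\mathbb Z^2\oplus\mathbb Z/m\oplus\mathbb Z/n$. By (4),
$$K_0\cong K_1\cong\mathbb Z^4\oplus\mathbb Z/m\oplus\mathbb Z/n.\tag{5}$$

On $H^1$, the subgroups $\Delta(\ker\Delta^2)$ and $\operatorname{im}\Delta^2$ have indices $m$ and $mn$ in $\ker\Delta$. Inverting $h_{m,n}$ multiplies $\Delta$ by a commuting automorphism, which leaves these subgroups unchanged. So the action on $H^1$, up to conjugacy and inversion, determines $(m,n)$.

### Family (c)

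Take $c$ from Lemma 5 with $G=SO(n+1)$, and set
$$\beta_n(t,x)=(t+\theta,\ c(t)x)\qquad\text{on }\mathbb T\times S^n.$$
This is a factor of $H_c$, so it is minimal and uniquely ergodic by Lemma 4. It is admissible because $H^1(\mathbb T\times S^n;\mathbb Z)$ is generated by $t$ when $n\ge2$. It is homotopic to the identity, and $K^0(\mathbb T\times S^n)\cong K^1(\mathbb T\times S^n)\cong\mathbb Z^2$ for either parity of $n$. So (4) gives $K_0\cong K_1\cong\mathbb Z^4$, which agrees with (5) for $h_{1,1}$.

Flip conjugate maps, and more generally flip flow equivalent maps, have homeomorphic mapping tori. Here the mapping tori have universal covers $\mathbb R^4$ and $S^n\times\mathbb R^2$, no two of which are homotopy equivalent.

### Family (a)

If $\theta$ is Liouville, choose increasing positive integers $n_k$ with $\operatorname{dist}(n_k\theta,\mathbb Z)\le n_k^{-k}$. Following [F, Ro], put
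$$g(t)=\sum_{k\ge1}\frac2k\cos2\pi n_kt\ \in L^2(\mathbb T).$$
Its Fejér means at $0$ are unbounded, so $g$ is not essentially bounded. The Fourier coefficients of $r=g(\cdot+\theta)-g$ decay faster than every power, so $r$ is smooth.

Now let $r$ and $g$ be any pair as in (a). The map $h_0$ is a factor of $h_{1,1}$, and the measure-preserving map $(t,x)\mapsto(t,x+g(t))$ conjugates $h_0$ to $h_r$. So both are ergodic, and both are $\theta$-systems by Lemma 4. They are homotopic, and they act on $H^1$ by $e_1\mapsto e_1$, $e_2\mapsto e_1+e_2$. Hence they are admissible and have the same groups (4).

For a homeomorphism $h$, let $Q_0$ be the group of unimodular constants, and let $Q_{j+1}$ consist of the unitaries $f\in C(X)$ with $(f\circ h)/f\in Q_j$. *Topologically quasidiscrete spectrum* means that $\bigcup Q_j$ generates $C(X)$. The groups $Q_j$ are the same for $h$ and $h^{-1}$, so this property is invariant under flip conjugacy. It holds for $h_0$, since $\mathrm e(t)\in Q_1$ and $\mathrm e(x)\in Q_2$.

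For $h_r$, we show by induction that every element of $Q_j$ has the form $\lambda\,\mathrm e(kt)$. Suppose $f\circ h_r=\lambda\,\mathrm e(kt)f$, and write $f=\mathrm e(k't+lx+\gamma)$ with $k',l\in\mathbb Z$ and $\gamma\in C(\mathbb T^2,\mathbb R)$. Comparing degrees gives $l=k$. It follows that $lr+\gamma\circ h_r-\gamma$ is constant, and integration shows that the constant is $0$. So $lg(t)+\gamma(t,x)$ is $h_r$-invariant, hence a.e. constant. Since $g$ is not a.e. equal to a continuous function, $l=0$ and $\gamma$ is constant. This completes the induction, and $h_r$ does not have topologically quasidiscrete spectrum.

Proposition 3 now gives the isomorphisms in all three families, and Theorem A is proved. ∎

**Remark.** For $k>0$, the iterate $\beta_n^k$ acts on fibres by $c(t+(k-1)\theta)\cdots c(t)$. The factors are orthogonal matrices, so by Leibniz's rule the $j$-th derivative of this product is $O(k^j)$. Negative iterates behave in the same way. Thus $\beta_n$ is tempered in the sense of [P2, Definition 3.1].
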